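\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,a4}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\qgot}{\mathfrak{q}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\wG}{\tilde{G}}
\newcommand{\wK}{\tilde{K}}
\newcommand{\wg}{\tilde{\ggot}}
\newcommand{\wk}{\tilde{\kgot}}
\newcommand{\wpp}{\tilde{\pgot}}
\newcommand{\wt}{\tilde{\tgot}}
\newcommand{\wmu}{\tilde{\mu}}
\newcommand{\wxi}{\tilde{\xi}}
\newcommand{\wla}{\tilde{\lambda}}
\newcommand{\chol}{\mathcal{C}_{\rm hol}}
\newcommand{\wchol}{\tilde{\mathcal{C}}_{\rm hol}}
\newcommand{\khol}{\kgot_{\rm hol}}
\newcommand{\wkhol}{\wk_{\rm hol}}
\newcommand{\Phol}{\Pi_{\rm hol}(\wG,G)}
\newcommand{\PZ}{\Pi^{\mathbb{Z}}(\wG,G)}
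\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newenvironment{pf}{\noindent{\em Proof :}}{\ $\Box$\par\medskip}

\begin{document}

\title{An elementary approach to the Horn problem\\ for quasi-hermitian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Paradan's theorems on the projections of holomorphic coadjoint
orbits. The reduction to compact groups, originally obtained by quantization, is derived from
a nearest-point argument and the theorem of Pythagoras.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the projection of coadjoint orbits of non-compact reductive groups.

An inclusion of Lie groups $G\subset\wG$ gives a restriction map $\pi:\wg^*\to\ggot^*$, and one
asks which $G$-orbits occur in the image of a given $\wG$-orbit. For compact connected groups the
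answer is a convex polytope in a Weyl chamber \cite{GS,Kirwan}. In \cite{Paradan}, Paradan
answered the question for the holomorphic orbits of groups of Hermitian type. Our purpose is to
prove his result, in the same generality, by elementary means.

The setting is the following. The group $\wG$ is connected real reductive, and $G$ is a closed
connected reductive subgroup stable under the Cartan involution. The maximal compact subgroups are
$K\subset\wK$, and the Cartan decompositions are $\ggot=\kgot\oplus\pgot$ and $\wg=\wk\oplus\wpp$.
We are given a $\wK$-invariant element $z\in\kgot$ such that $J:=\ad(z)|_{\wpp}$ satisfies
$J^2=-{\rm Id}$. The orthogonal complement $\qgot$ of $\pgot$ in $\wpp$, with the complex
structure $J$, is then a unitary $K$-module.

Fix a Weyl chamber $\tgot^*_{\geq 0}$ for $K$. The holomorphic chamber $\chol$ consists of the
$\xi\in\tgot^*_{\geq0}$ such that $(\xi,\beta)>0$ for all weights $\beta$ of $(\pgot,J)$. One
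defines $\wchol\subset\wt^*_{\geq0}$ in the same way. The sets to be described are
\begin{align*}
\Delta_G(\wG\wmu)&:=\pi(\wG\wmu)\cap\chol,\qquad \wmu\in\wchol,\\
\Phol&:=\big\{(\wxi,\xi)\in\wchol\times\chol\,;\ \xi\in\pi(\wG\wxi)\big\}.
\end{align*}
For the diagonal embedding of $G$ in $G^s$, the map $\pi$ is the sum, and $\Pi_{\rm hol}(G^s,G)$
is the holomorphic Horn cone ${\rm Horn}^s_{\rm hol}(G)$. The statements below are those of
\cite{Paradan}, with the same lettering.

\medskip
\noindent{\bf Theorem A.} {\em The set $\Phol$ is a convex cone, closed in $\wchol\times\chol$.
In particular, for $s\geq2$, ${\rm Horn}^s_{\rm hol}(G)$ is a convex cone, closed in
$\chol^{s+1}$.}
\medskip

Fixing $\wxi=\wmu$, one recovers Weinstein's result \cite{Weinstein} that $\Delta_G(\wG\wmu)$ is
closed and convex.

The cone can be computed from the compact groups alone. Let $V^K_\lambda$ and $V^{\wK}_{\wla}$ be
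the irreducible representations of $K$ and $\wK$ with highest weights $\lambda$ and $\wla$.

\begin{defi}
Let $\PZ$ be the set of pairs of dominant weights $(\wla,\lambda)$ such that $V^K_\lambda$ occurs
in $V^{\wK}_{\wla}\otimes\Sym(\qgot)$. Let $\Pi(\wG,G)$ be the closure of
$\mathbb{Q}^{>0}\cdot\PZ$.
\end{defi}

\noindent{\bf Theorem B.} {\em $\Phol=\Pi(\wG,G)\cap(\wchol\times\chol)$.}
\medskip

The remaining statements involve Kirwan polyhedra, that is, intersections of the image of a moment
map with the Weyl chamber. The moment maps are written out in \S\ref{sec:moment}. We write
$\overline{\qgot}$ for $\qgot$ with the opposite symplectic and complex structures, and $\xi^*$
for the dominant element of the orbit $-K\xi$.

\medskip
\noindent{\bf Theorem B, second version.} {\em A pair $(\wxi,\xi)\in\wchol\times\chol$ lies in
$\Phol$ exactly when $(\wxi,\xi^*)$ lies in the Kirwan polyhedron
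$\Delta({\bf T}^*\wK\times\qgot)$.}

\medskip
\noindent{\bf Theorem C.} {\em If $\wmu\in\wchol$, then
$\Delta_G(\wG\wmu)=\Delta_K(\wK\wmu\times\overline{\qgot})$.}

\medskip
\noindent{\bf Corollary D.} {\em If $\mu_1,\mu_2\in\chol$, then $\Delta_G(G\mu_1\times G\mu_2)$
has asymptotic cone $\Delta_K(\overline{\pgot})$.}
\medskip

We begin with Theorem C, and the idea is to translate $\wmu$ in the direction of $z$. Consider the
sets
$$
E_t=\pi\big(\wG(\wmu+tz)\big)-tz,\qquad t\geq0 .
$$
The set $E_0$ is the projection we want. Taylor's formula shows that, as $t\to\infty$, $E_t$ tends
to the moment image of $\wK\wmu\times\overline{\qgot}$. Now let $\xi\in\chol$ be close to $E_t$.
As $t$ varies, a point of $E_t$ nearest to $\xi$ moves orthogonally to the segment joining it to
$\xi$. Hence the distance from $\xi$ to $E_t$ does not change, and $\xi$ lies in $E_0$ if and only
if it lies in the limit.

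This argument needs only the Cartan decomposition. Theorems A and B then follow from a classical
fact about compact groups, which is quoted from \cite{Sjamaar} in \cite{Paradan}. We include a
proof of that fact in \S\ref{sec:compact}, so that nothing beyond textbook Lie theory \cite{Knapp}
is assumed.

\medskip

Here is how this note relates to earlier work.
\begin{enumerate}
\item[$-$] The proof in \cite{Paradan} is the only earlier one we know for general $G\subset\wG$.
It uses the holomorphic discrete series, the branching formula of Jakobsen and Vergne \cite{JV}, a
non-compact ``quantization commutes with reduction'' theorem \cite{Paradan-jems}, the Riemann--Roch
formula for orbifolds, and the convexity and principal cross-section theorems for proper moment
maps. None of these is used here. The facets of $\Phol$ are obtained in \cite{Paradan} by combining
Theorem B with a separate result on compact group actions. We do not revisit that application.

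\item[$-$] For $G=\wK$, Theorem C is due to Nasrin when $\wmu$ is central, and to Paradan in
general (see the introduction of \cite{Deltour}). Deltour \cite{Deltour}, extending a theorem of
McDuff \cite{McDuff}, reproved this case by constructing a symplectomorphism with Moser's method.
His work is the closest to ours: it also rests on a deformation over $\wK\wmu\times\wpp$,
controlled by a properness estimate like (\ref{eq:proper}). Since we compare only images, we have
no flow to integrate, and $G$ may be non-compact.

\item[$-$] The observation that a critical point of the squared norm of a moment map is fixed by a
one-parameter subgroup comes from Kirwan \cite{Kirwan} and Ness \cite{Ness}. The limit
$t\to\infty$ is a contraction in the style of In\"on\"u and Wigner. The sources of the other
classical ingredients are given where they appear.
\end{enumerate}

\subsection*{Notations}

Reductive groups are understood in the sense of \cite{Knapp}. Let $\Theta$ be the Cartan
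involution. Let $b$ be a symmetric bilinear form on $\wg$, invariant under $\wG$ and $\Theta$, which
extends the Killing form of $[\wg,\wg]$ and for which $(X,Y):=-b(\Theta X,Y)$ is a scalar product.
The operator $\ad(X)$ is skew-symmetric for $X\in\wk$ and symmetric for $X\in\wpp$, and we have
$\wG=\exp(\wpp)\wK$. The adjoint action is written $gX$.

From now on we identify $\wg^*\simeq\wg$ and $\ggot^*\simeq\ggot$ equivariantly by means of $-b$.
Then $\pi:\wg\to\ggot$ is the orthogonal projection. It commutes with $G$ and with $\Theta$, and it
fixes $z$. Using on $\ggot$ the form inherited from $\wg$ does not affect $\chol$, because
$(\xi,\beta)$ has the sign of the value of $\xi$ on the coroot of $\beta$.

\section{The quadratic map $\Psi$: first properties}

For $Y\in\wpp$ we put $\Psi(Y):=\frac12[Y,[Y,z]]=\frac12[JY,Y]\in\wk$. This map is
$\wK$-equivariant and sends $\pgot$ into $\kgot$. As $\ad(Y)$ is symmetric,
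\begin{equation}\label{eq:Psi}
(X,\Psi(Y))=\tfrac12([X,Y],JY)\quad\text{for }X\in\wk,
\qquad\text{so}\qquad (z,\Psi(Y))=\tfrac12\|Y\|^2 .
\end{equation}

\subsection{The Kirwan polyhedra}\label{sec:moment}

With the conventions of \cite{Paradan}, the moment map of $K$ on $\overline{\qgot}$ is
$\pi\circ\Psi$. Thus $\Delta_K(\overline{\qgot})=\pi(\Psi(\qgot))\cap\tgot_{\geq0}$ and
$$
\Delta_K(\wK\wxi\times\overline{\qgot})=\pi\big(\wK\wxi+\Psi(\qgot)\big)\cap\tgot_{\geq0}.
$$
We gather these sets into
$$
\Gamma:=\big\{(\wxi,\xi)\in\wt_{\geq0}\times\tgot_{\geq0}\,;\
\xi=\pi(k\wxi+\Psi(Y))\ \text{for some }k\in\wK,\ Y\in\qgot\big\}.
$$
This is a cone, and it is closed because the equation forces $\|Y\|^2=2(\xi-\wxi,z)$.

The moment map of $\wK\times K$ on ${\bf T}^*\wK\times\qgot=\wK\times\wk\times\qgot$ is
$(k,\eta,Y)\mapsto\big(-k\eta,\,\pi(\eta-\Psi(Y))\big)$. By equivariance, its image contains
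$(\wxi,\xi^*)$ if and only if it contains $(\wxi,-\xi)$. Hence, for dominant $\wxi$ and $\xi$,
\begin{equation}\label{eq:cotangent}
(\wxi,\xi^*)\in\Delta({\bf T}^*\wK\times\qgot)\iff(\wxi,\xi)\in\Gamma .
\end{equation}
Only these formulas will be used, and not the symplectic structures behind them.

\subsection{The holomorphic chamber}

Let $\khol:=\{\xi\in\kgot\,;\ (\xi,\Psi(U))>0\ \text{for all non-zero }U\in\pgot\}$. This subset of
$\kgot$ is open, $K$-invariant, and stable under the addition of $tz$ for $t\geq0$. We define
$\wkhol\subset\wk$ in the same way. These remarks and the next lemma apply to both groups.

\begin{lem}\label{lem:chamber}
We have $\khol\cap\tgot_{\geq0}=\chol$. If $\xi\in\khol$, then $\ad(\xi)$ is injective on $\pgot$.
\end{lem}

\begin{pf}
Split $U\in\pgot$ into its weight components $U_\beta$. For $\xi\in\tgot$ we have
$[\xi,U_\beta]=(\xi,\beta)JU_\beta$, so (\ref{eq:Psi}) gives
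$(\xi,\Psi(U))=\frac12\sum_\beta(\xi,\beta)\|U_\beta\|^2$. This proves the first assertion. The
second is immediate from (\ref{eq:Psi}).
\end{pf}

\subsection{Two identities}

Both identities below are known. The first underlies the explicit form of McDuff's symplectomorphism
(compare \cite{DL}), and the second gives the sign of the bisectional curvature of $\wG/\wK$.

\begin{lem}\label{lem:cosh}
Let $Y\in\wpp$ and $U:=2\sinh(\frac12\ad Y)z\in\wpp$. Then $\cosh(\ad Y)z=z+\Psi(U)$ and
$\|U\|\geq\|Y\|$.
\end{lem}

\begin{pf}
On $\wg$ we have $\Theta={\rm Id}+2\ad(z)^2$. Conjugating by $e^{Y/2}$ gives
$e^{\ad Y}\Theta={\rm Id}+2\ad(x)^2$, where $x=e^{Y/2}z$. Hence $e^Yz=z+2[x,[x,z]]$. The
$\wpp$-component of $x$ is $U/2$, so the $\wk$-component of this equation is the stated identity.
Finally, $\ad(Y)$ is symmetric and $|2\sinh(a/2)|\geq|a|$ for real $a$, so
$\|U\|\geq\|[Y,z]\|=\|Y\|$.
\end{pf}

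\begin{lem}\label{lem:positive}
For $U,V\in\wpp$ we have $4(\Psi(U),\Psi(V))=\|[U,V]\|^2+\|[JU,V]\|^2\geq0$.
\end{lem}

\begin{pf}
By (\ref{eq:Psi}), the Jacobi identity, and the symmetry of $\ad(U)$ and $\ad(JU)$,
$$
4(\Psi(U),\Psi(V))=([[JU,U],V],JV)=([U,V],[JU,JV])-([JU,V],[U,JV]).
$$
The derivation $\ad(z)$ vanishes on $\wk$, so $[U,JV]=-[JU,V]$ and $[JU,JV]=[U,V]$.
\end{pf}

\section{Translation in the direction of $z$}\label{sec:translation}

Throughout this section, $\wmu\in\wchol$ and $\xi\in\chol$ are fixed. For $t\geq0$ we define
$$
F_t:\wK\wmu\times\wpp\longrightarrow\ggot,\qquad F_t(\eta,Y):=\pi\big(e^Y(\eta+tz)\big)-tz .
$$
Since $\wG=\exp(\wpp)\wK$ and $\wK$ fixes $z$, the image of $F_t$ is
$E_t=\pi(\wG(\wmu+tz))-tz$. We study the distance
$$
d(t):={\rm dist}(\xi,E_t).
$$

\subsection{Nearest points}

\begin{lem}\label{lem:nearest}
For each $t\geq0$ there is a pair $(\eta_t,Y_t)$ with $d(t)=\|F_t(\eta_t,Y_t)-\xi\|$. Moreover
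$(1+t)\|Y_t\|^2$ is bounded independently of $t$.
\end{lem}

\begin{pf}
The compact set $\wK\wmu$ lies in $\wkhol$. So there is $c>0$ with
$(\eta,\Psi(U))\geq\frac c2\|U\|^2$ for all $\eta\in\wK\wmu$ and $U\in\wpp$. The operator
$e^{\ad Y}$ is symmetric, and the $\wk$-component of $e^Yz$ is $z+\Psi(U)$, with $U$ as in
Lemma \ref{lem:cosh}. Therefore
\begin{equation}\label{eq:proper}
(F_t(\eta,Y),z)=(\wmu,z)+(\eta+tz,\Psi(U))\ \geq\ (\wmu,z)+\tfrac12(c+t)\|Y\|^2 .
\end{equation}
Thus $F_t$ is proper and the distance is attained. As $F_t(\wmu,0)=\pi(\wmu)$, we have
$d(t)\leq\|\pi(\wmu)-\xi\|$ for all $t$. So the points $F_t(\eta_t,Y_t)$ stay in a fixed ball, and
(\ref{eq:proper}) gives the bound.
\end{pf}

\subsection{The distance is constant when it is small}

Choose $\epsilon>0$ such that $\xi+2A\in\khol$ for all $A\in\kgot$ with $\|A\|<\epsilon$. Put
$$
R_t:=F_t(\eta_t,Y_t)-\xi,\qquad v_t:=\pi(e^{Y_t}z)-z,
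$$
so that $\|R_t\|=d(t)$ and
\begin{equation}\label{eq:line}
F_{t'}(\eta_t,Y_t)-\xi=R_t+(t'-t)\,v_t\qquad\text{for all }t'\geq0 .
\end{equation}
The next lemma is the main step.

\begin{lem}\label{lem:orthogonal}
If $d(t)<\epsilon$, then $R_t$ is orthogonal to $v_t$.
\end{lem}

\begin{pf}
We drop the index $t$. Let $x=e^Y(\eta+tz)$, so that $\pi(x)=\xi+tz+R$. Write $R=A+P$ with
$A\in\kgot$ and $P\in\pgot$.

The function $x'\mapsto\|\pi(x')-tz-\xi\|^2$ on the orbit $\wG x$ is minimal at $x$. So for all
$X\in\wg$ we have $0=(R,[X,x])=-b([x,\Theta R],X)$. This means that
\begin{equation}\label{eq:critical}
[A-P,\,x]=0 .
\end{equation}
Applying $\pi$, we get $[A-P,\ \xi+tz+A+P]=0$. The $\pgot$-component of this equation is
$$
[\xi+2A+tz,\ P]=0 .
$$
Since $\|A\|\leq\|R\|<\epsilon$, we have $\xi+2A+tz\in\khol$, and Lemma \ref{lem:chamber} gives
$P=0$.

Now (\ref{eq:critical}) reads $[e^{-Y}A,\ \eta+tz]=0$. Taking the $\wpp$-component, we get
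$$
[\sinh(\ad Y)A,\ \eta+tz]=0 .
$$
Since $\eta+tz\in\wkhol$, Lemma \ref{lem:chamber} gives $\sinh(\ad Y)A=0$. As $\ad(Y)$ is
symmetric, it follows that $[Y,A]=0$. We conclude that
$(R,v)=(A,e^Yz-z)=(e^YA-A,z)=0$.
\end{pf}

\begin{prop}\label{prop:constant}
The function $\delta(t):=\min(d(t),\epsilon)^2$ is constant on $[0,\infty)$.
\end{prop}

\begin{pf}
By Lemma \ref{lem:nearest}, there is a constant $C$ with $\|v_t\|^2\leq C$ for all $t$. We claim
that
$$
\delta(t')\leq\delta(t)+C(t'-t)^2\qquad\text{for all }t,t'\geq0 .
$$
This is trivial if $d(t)\geq\epsilon$. If $d(t)<\epsilon$, then (\ref{eq:line}),
Lemma \ref{lem:orthogonal} and the theorem of Pythagoras give
$d(t')^2\leq d(t)^2+(t'-t)^2\|v_t\|^2$, which proves the claim. Exchanging $t$ and $t'$, we find
$|\delta(t')-\delta(t)|\leq C(t'-t)^2$. So $\delta$ has derivative zero everywhere.
\end{pf}

\subsection{The limit $t\to\infty$}

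\begin{lem}\label{lem:limit}
We have $\lim_{t\to\infty}d(t)=0$ if and only if $\xi\in\pi(\wK\wmu+\Psi(\qgot))$.
\end{lem}

\begin{pf}
Expanding the exponential gives, uniformly for $\eta\in\wK\wmu$ and bounded $Y\in\wpp$,
\begin{equation}\label{eq:taylor}
F_t\big(\eta,Y/\sqrt t\,\big)=\pi\big(\eta+\Psi(Y)\big)-\sqrt t\,J\pi(Y)+O(1/\sqrt t\,).
\end{equation}
On the right, the first term is in $\kgot$ and the second is in $\pgot$. If
$\xi=\pi(\eta+\Psi(Y))$ with $Y\in\qgot$, then $\pi(Y)=0$, and (\ref{eq:taylor}) shows that
$d(t)\to0$.

Conversely, suppose that $F_t(\eta_t,Y_t)\to\xi$. By Lemma \ref{lem:nearest}, the pair
$(\eta_t,\sqrt t\,Y_t)$ has a limit $(\eta,Y)$ along some sequence $t\to\infty$. Apply
(\ref{eq:taylor}) to these pairs. The $\pgot$-component gives $\pi(Y)=0$, that is, $Y\in\qgot$. The
$\kgot$-component gives $\xi=\pi(\eta+\Psi(Y))$.
\end{pf}

\section{Proofs of the main results}

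\subsection{Proof of Theorem C}

Let $\wmu\in\wchol$. For $\xi\in\chol$, Lemma \ref{lem:nearest}, Proposition \ref{prop:constant}
and Lemma \ref{lem:limit} give in turn
$$
\xi\in\pi(\wG\wmu)\iff d(0)=0\iff\lim_{t\to\infty}d(t)=0
\iff\xi\in\Delta_K(\wK\wmu\times\overline{\qgot}).
$$
It remains to see that $\Delta_K(\wK\wmu\times\overline{\qgot})$ is contained in $\chol$. Let
$\eta\in\wK\wmu$, $Y\in\qgot$ and $0\neq U\in\pgot$. Since $\Psi(U)\in\kgot$ and $\eta\in\wkhol$,
Lemma \ref{lem:positive} gives
$$
\big(\pi(\eta+\Psi(Y)),\Psi(U)\big)=(\eta,\Psi(U))+(\Psi(Y),\Psi(U))>0 .
$$
So $\pi(\eta+\Psi(Y))\in\khol$, and we conclude by Lemma \ref{lem:chamber}. $\Box$

\begin{rem}{\rm
It is well known that every $G$-orbit in $\pi(\wG\wmu)$ meets $\chol$, so that Theorem C describes
the whole projection. We do not need this, but it also follows from (\ref{eq:proper}). Indeed, for
$\zeta\in\pi(\wG\wmu)$, that estimate at $t=0$ shows that $g\mapsto(g\zeta,z)$ is proper and bounded
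below on $G$. Moving $\zeta$ in its orbit, assume that the minimum is at $g=e$. The first derivative
gives $\zeta\in\kgot$, so we may take $\zeta\in\tgot_{\geq0}$. The second derivative gives
$(\zeta,\beta)\geq0$ for each weight $\beta$ of $\pgot$. If equality held, the exponential of the
corresponding weight space would fix $\zeta$, contradicting properness.}
\end{rem}

\subsection{The cone $\Pi(\wG,G)$}\label{sec:compact}

This subsection concerns only the compact groups $K\subset\wK$. Its result is an instance of the
description of moment images by highest weights, due to Guillemin--Sternberg \cite{GS}, Mumford
\cite[Appendix]{Ness}, Brion \cite{Brion} and, in the affine case, Sjamaar \cite{Sjamaar}. We prove
it for completeness and claim no novelty. Steps 1 and 2 are the usual arguments of that theory.
Step 3 is a law of large numbers in the spirit of \cite{KW,FW}.

\begin{prop}\label{prop:compact}
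The cone $\Pi(\wG,G)$ is convex and equal to $\Gamma$.
\end{prop}

\begin{pf}
Hermitian products are linear in the first variable. Let $(X_j)$ be an orthonormal basis of
$\kgot$, and let $\rho,\tilde\rho$ be the half-sums of the positive roots of $K,\wK$. A unit vector
$u$ of a unitary $K$-module has a mean $m(u)\in\kgot$ and a variance $\sigma(u)$, defined by
$$
\langle Xu,u\rangle=i\,(m(u),X)\quad(X\in\kgot),\qquad
\sigma(u)=\sum_j\|X_ju-\langle X_ju,u\rangle u\|^2 .
$$
Both are additive under tensor products. Let $v_{\wla}\in V^{\wK}_{\wla}$ be a unit highest weight
vector, and let $k\in\wK$. Relative to $\wK$, the vector $kv_{\wla}$ has mean $k\wla$. Its variance
is $(\wla,2\tilde\rho)$, because the Casimir operator acts by $(\wla,\wla+2\tilde\rho)$. Restriction
to $K$ projects the mean and does not increase the variance. By (\ref{eq:Psi}), a unit vector
$y\in\qgot$ has mean $\pi(2\Psi(y))$. So the unit vectors
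\begin{equation}\label{eq:coherent}
u=kv_{\wla}\otimes y^{\otimes r}\ \in\ W_{\wla,r}:=V^{\wK}_{\wla}\otimes\Sym^r(\qgot),
\end{equation}
which span $W_{\wla,r}$, satisfy
\begin{equation}\label{eq:mean}
m(u)=\pi\big(k\wla+2r\Psi(y)\big),\qquad\sigma(u)\leq(\wla,2\tilde\rho)+r\,\sigma(y).
\end{equation}
(If $\qgot=0$, take $r=0$ and omit $y$ everywhere.)

\smallskip
{\em Step 1: convexity.} It suffices to show that $\PZ$ is stable under addition. For $l=1,2$, let
$w_l\in W_{\wla_l,r_l}$ be a highest weight vector for $K$, of weight $\lambda_l$. The functions
$(k,Y)\mapsto\langle kv_{\wla_l}\otimes Y^{\otimes r_l},w_l\rangle$ are real analytic and non-zero
on the connected manifold $\wK\times\qgot$, so their product is non-zero. Hence $w_1\otimes w_2$ has
a non-zero orthogonal projection on the span of the vectors
$k(v_{\wla_1}\otimes v_{\wla_2})\otimes Y^{\otimes(r_1+r_2)}$. This span is a copy of
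$W_{\wla_1+\wla_2,\,r_1+r_2}$, and the projection is a highest weight vector of weight
$\lambda_1+\lambda_2$.

\smallskip
{\em Step 2: $\Pi(\wG,G)\subset\Gamma$.} Let $w\in W_{\wla,r}$ be a highest weight vector for $K$,
of weight $\lambda$. Choose $u$ of the form (\ref{eq:coherent}) with $|\langle u,w\rangle|$ maximal,
hence non-zero. By the Iwasawa decomposition of $\wK_{\mathbb C}$, the set of complex multiples of
the vectors (\ref{eq:coherent}) is stable under $K_{\mathbb C}$. So the function
$g\mapsto|\langle gu,w\rangle|/\|gu\|$ on $K_{\mathbb C}$ is maximal at $e$. Differentiating along
$Z$ and $iZ$ gives
$$
\langle Zu,u\rangle=\langle Zu,w\rangle/\langle u,w\rangle,\qquad Z\in\kgot_{\mathbb C}.
$$
The right side equals $i(\lambda,Z)$ for $Z\in\tgot$, and it vanishes on negative root vectors,
whose adjoints kill $w$. Since $m(u)$ is real, it follows that $m(u)=\lambda$. By (\ref{eq:mean}),
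$(\wla,\lambda)\in\Gamma$. As $\Gamma$ is a closed cone, the inclusion follows.

\smallskip
{\em Step 3: $\Gamma\subset\Pi(\wG,G)$.} Let $(\wxi,\xi)\in\Gamma$, and write
$\xi=\pi(k\wxi+2a\Psi(y))$ with $a\geq0$ and $y$ a unit vector of $\qgot$. Choose dominant weights
$\wla_n=n\wxi+O(1)$, and put $r_n=\lfloor na\rfloor$. By (\ref{eq:mean}), the vectors
$u_n=kv_{\wla_n}\otimes y^{\otimes r_n}$ have mean $n\xi+O(1)$ and variance $O(n)$. So the Hermitian
form
$$
Q_n(u):=\sum_j\|X_ju-in(\xi,X_j)u\|^2
$$
satisfies $Q_n(u_n)=\sigma(u_n)+\|m(u_n)-n\xi\|^2=O(n)$. On the other hand, a unit vector
$u\in V^K_\lambda$ has $(m(u),\xi)\leq(\lambda,\xi)$ because $\xi$ is dominant, and therefore
$$
Q_n(u)=(\lambda,\lambda+2\rho)-2n\,(m(u),\xi)+n^2\|\xi\|^2\ \geq\ \|\lambda-n\xi\|^2 .
$$
An orthogonal decomposition of $W_{\wla_n,r_n}$ into irreducible $K$-modules is also orthogonal for
$Q_n$. Hence one of its summands $V^K_{\lambda_n}$ satisfies $\|\lambda_n-n\xi\|^2\leq Q_n(u_n)$.
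Then $(\wla_n,\lambda_n)\in\PZ$, and $\frac1n(\wla_n,\lambda_n)\to(\wxi,\xi)$.
\end{pf}

\subsection{Proof of Theorems A and B}

By Theorem C, $\Phol=\Gamma\cap(\wchol\times\chol)$. Together with (\ref{eq:cotangent}), this is the
second version of Theorem B. Together with Proposition \ref{prop:compact}, it is the first version.
Theorem A follows, because $\Gamma$ is a closed convex cone and $\wchol\times\chol$ is a convex cone.
For the Horn cone, take $\wG=G^s$ with the element $(z,\dots,z)$. $\Box$

\subsection{Proof of Corollary D}

The map sending an element of $\kgot$ to its dominant conjugate is $1$-Lipschitz. So
$\Delta_K(\wK\wmu\times\overline{\qgot})$ is at Hausdorff distance at most $\|\wmu\|$ from
$\Delta_K(\overline{\qgot})=\{\xi\,;\ (0,\xi)\in\Gamma\}$, and the two sets have the same asymptotic
cone. The second set is a closed cone, so by Theorem C it is the asymptotic cone of
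$\Delta_G(\wG\wmu)$. When $\wG=G\times G$, we have $\qgot\simeq\pgot$. $\Box$

\section{Example: the group $U(p,q)$}

For $G=U(p,q)$ and $z=\frac i2{\rm Diag}({\rm Id}_p,-{\rm Id}_q)$, one computes
$$
\Psi\begin{pmatrix}0&X\\X^*&0\end{pmatrix}=i\begin{pmatrix}XX^*&0\\0&-X^*X\end{pmatrix}.
$$
An element of $\chol$ is a pair $a=(a',a'')\in\mathbb{R}^p\times\mathbb{R}^q$ of non-increasing
sequences with $a'_p>a''_1$. Let $a,b,c\in\chol$. Theorem C, applied to $G\subset G\times G$, says
that $(a,b,c)\in{\rm Horn}^2_{\rm hol}(U(p,q))$ if and only if the equations
$$
C'=A'+B'+XX^*,\qquad C''=A''+B''-X^*X
$$
have a solution in which $X$ is a complex $p\times q$ matrix and $A',B',C',A'',B'',C''$ are
Hermitian matrices with respective spectra $a',b',c',a'',b'',c''$.

\end{document}
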